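\documentclass{amsart}

\usepackage{amsfonts,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\C}{{\bf C}}
\newcommand{\Z}{{\bf Z}}
\newcommand{\N}{{\bf N}}
\newcommand{\bx}{{\bf x}}
\newcommand{\trdeg}{\mathop{\rm trdeg}\nolimits}

\begin{document}

\title[Entropy for Yang-Baxter maps and consistent equations]{Algebraic entropy for Yang-Baxter maps and consistent lattice equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

{\small {\bf Abstract.} It is proved that multidimensional consistency, together with reflection symmetry, forces polynomial growth of degrees. This holds for lattice equations in any dimension, with any number of components and branches. For an arbitrary reversible birational Yang-Baxter map, degenerate or not, the transfer-maps have polynomial degree growth unless the degrees grow exponentially already for one particle crossing a generic medium. The rate of this one-particle growth is the limiting entropy per site.}

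\bigskip

\subsection*{Introduction}

The study of set-theoretical solutions of the Yang-Baxter equation goes back to Drinfeld \cite{D}. Veselov \cite{V} attached commuting transfer-maps to every reversible solution. He expected them to be integrable in the birational case, and called it the main challenge of the area to make this precise. Suris and Veselov \cite{SV} supported the conjecture by finding Lax matrices for the maps given by actions of $GL_N$. In the same spirit, multidimensional consistency has been adopted as a definition of integrability for lattice equations \cite{BS,N,ABS}.

An independent test of integrability is the vanishing of the algebraic entropy, that is, of the exponential growth rate of degrees \cite{BV}. Consistent equations are expected to pass it, and this has been examined equation by equation \cite{TGR,RT,GK}. Some hypothesis is necessary. An equation which is consistent with different equations on the other faces of a cube can have positive entropy \cite{HV}, and so can the transfer-maps of Lyubashenko's solution $(x,y)\mapsto(\phi(x),\phi^{-1}(y))$.

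In this paper we settle Veselov's question, in the sense of algebraic entropy, for all reversible birational Yang-Baxter maps (Theorems \ref{T1} and \ref{T2}). We also prove that every consistent equation with the symmetry of the cube has polynomial degree growth, whatever the dimension of the lattice (Theorem \ref{T3}). Both results come from one principle (Theorem \ref{T4}): quantities placed symmetrically at the vertices of the infinite hypercube either satisfy no algebraic equation at all, or have polynomially growing heights. No Lax pair and no analysis of singularities is used.

\subsection*{Yang-Baxter maps and their transfer-maps}

Let $X$ be a smooth irreducible complex projective variety of dimension $d\ge1$, and let
\[
R(x,y)=(f_y(x),g_x(y))
\]
be a birational map of $X\times X$ such that
\[
R_{23}R_{13}R_{12}=R_{12}R_{13}R_{23},\qquad R_{21}R=Id .
\]
Parameters, if there are any, are regarded as a part of $X$. We do not require $R$ to be nondegenerate \cite{Et}: the maps $f_y,g_x$ need not even be dominant.

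Put $\check R(x,y)=(g_x(y),f_y(x))$. The maps $\check R_i$, acting on the factors $i,i+1$, generate a birational action of the symmetric group $S_n$ on $X^n$. We think of a row of particles which change their states when they pass each other. The {\it transfer-maps} of $X^N$ are \cite{V}
\[
T_i^{(N)}=R_{i,i+N-1}\cdots R_{i,i+2}R_{i,i+1},
\]
with indices modulo $N$. They are conjugate to each other by cyclic shifts.

For a rational map $\Psi:X^n\dashrightarrow X$ let $\deg_j\Psi$ be its degree in the $j$-th argument, the others being generic. This is the number $\Psi^*H\cdot H^{d-1}$ on a general copy of $X$, where $H$ is a hyperplane section. The degree of a map $T$ of $X^N$ is the maximum of these numbers over all components and arguments, and its {\it entropy} is $\varepsilon(T)=\lim\frac1n\log\deg T^n$.

A particle moving to the right through a generic medium is transformed by $f_{y_t}\circ\dots\circ f_{y_1}$, and one moving to the left by $g_{x_t}\circ\dots\circ g_{x_1}$. These compositions are defined, being components of birational maps of $X^{t+1}$. Denote their degrees by $\delta_+(t)$ and $\delta_-(t)$, and put
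\[
\Lambda_\pm=\max\bigl(1,\ \limsup_{t\to\infty}\delta_\pm(t)^{1/t}\bigr).
\]
Our first result says that, up to a polynomial factor, no collision process is more complicated than the motion of one particle.

\begin{theorem}\label{T1}
There is a constant $C$ such that for all $n$ and all $w\in S_n$ the $k$-th component of the map $w:X^n\dashrightarrow X^n$ satisfies
\[
\deg_j w_k\le Cn^C\Lambda_+^{k-j}\quad(k\ge j),\qquad
\deg_j w_k\le Cn^C\Lambda_-^{j-k}\quad(k\le j).
\]
\end{theorem}

\begin{theorem}\label{T2}
One has $\varepsilon(T_i^{(N)})\le\max\bigl((N-1)\log\Lambda_+,\log\Lambda_-\bigr)$ and
\[
\lim_{N\to\infty}\frac1N\,\varepsilon\bigl((T_i^{(N)})^{\pm1}\bigr)=\log\Lambda_\pm .
\]
If $\Lambda_+=\Lambda_-=1$, then any product of $n$ maps $(T_i^{(N)})^{\pm1}$ has degree at most $C(nN)^C$, where $C$ depends only on $R$. Otherwise the transfer-maps have positive entropy for all large $N$.
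\end{theorem}

\subsection*{Consistent equations on cubes}

Now let the fields $x_S\in X$ sit at the vertices $S\subset[n]=\{1,\dots,n\}$ of a cube, and let the direction $i$ carry a parameter $\alpha_i$ from an irreducible variety $\mathcal A$. The symmetry group of the cube is generated by the permutations of directions and the reflections $s_i:S\mapsto S\triangle\{i\}$. We let $s_i$ act on $\alpha_i$ by a fixed birational involution, which may be trivial.

By a {\it symmetric consistent equation of dimension $D$} we mean a sequence of irreducible varieties $V_n\subset\mathcal A^n\times X^{2^n}$ such that
\begin{itemize}
\item[(i)] $V_n$ is invariant under the symmetry group of the cube;
\item[(ii)] restriction to a facet maps $V_{n+1}$ dominantly to $V_n$;
\item[(iii)] the projection of $V_n$ to the $\alpha_i$ and the $x_S$ with $|S|<D$ is dominant and generically finite.
\end{itemize}
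The equation itself is $V_D$, and it may be multivalued.

This includes the usual notion \cite{ABS}. Suppose that a symmetric equation expresses one vertex of the $D$-cube rationally through the others, and is consistent around the $(D+1)$-cube. On the space of data $(\alpha_i,x_S)_{|S|<D}$ define $(s_ix)_S=x_{S\triangle\{i\}}$, finding the values with $D$ indices from the equation. Each component of $s_is_j$ involves at most $D+1$ directions, and on the $(D+1)$-cube $s_i$ is the reflection of the generic solution. So the $s_i$ are commuting birational involutions. The values $x_S=(\prod_{i\in S}s_ix)_\emptyset$ then parametrize varieties $V_n$ satisfying (i)--(iii).

To put the equation on the lattice, take the directions $(a,k)$ with $1\le a\le D$, $1\le k\le n$. For $u\in\{0,\dots,n\}^D$ set
\[
S(u)=\{(a,k):k\le u_a\},\qquad x(u)=x_{S(u)} .
\]
The {\it Goursat data} are the values $x(u)$ on the coordinate hyperplanes. The degree of a multivalued function is understood as the degree per branch, as made precise in the next section.

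\begin{theorem}\label{T3}
For any symmetric consistent equation the Goursat data are independent, and every $x(v)$, $v\in\{0,\dots,n\}^D$, is an algebraic function of them and of the parameters. Its degree in each of the Goursat data is at most $Cn^C$, where $C$ depends only on the equation.
\end{theorem}

\subsection*{Heights and the chain rule}

All fields have characteristic zero. Let $a$ be algebraic over $F(t)$, with irreducible equation $\Phi(a,t)=0$ over $F$. Put
\[
\|a\|=(\deg_t\Phi/\deg_a\Phi)^{1/2}.
\]
Thus $\|a\|^2$ is the Weil height: the degree of $a$ as a function on a curve, divided by the degree of $t$. It is unchanged under extensions of $F$. A {\it height} on a field $K$ will mean the function $\|\cdot\|$ obtained from an embedding of $K$ in some $\overline{F(t)}$. It is {\it over} a subfield $B$ if it vanishes on $B$. A height extends to any larger field, by enlarging $F$. For a tuple, $\|\cdot\|$ is the maximum over the components.

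If $t_1,\dots,t_r$ are algebraically independent over $B$, the {\it coordinate height} $\|\cdot\|_l$ on $\overline{B(t_1,\dots,t_r)}$ is given by $t=t_l$ and $F=B(t_k:k\ne l)$. The number $\|a\|_l^2$ is the degree of $a$ in $t_l$.

\begin{lemma}[chain rule]\label{L1}
If $a$ is algebraic over $B(t_1,\dots,t_r)$, then for every height over $B$
\[
\|a\|\le\sum_{l=1}^r\|a\|_l\,\|t_l\| .
\]
\end{lemma}

\begin{proof}
We may assume that $B$ is algebraically closed and $r\ge1$. Let $Y\subset({\bf P}^1)^{r+1}$ be the irreducible hypersurface with generic point $(a,t_1,\dots,t_r)$, and let $H_0,\dots,H_r$ be the pull-backs of $\mathcal O(1)$. For rational $c_l>0$ put $A=\sum_{l\ge1}c_lH_l$. The intersection numbers on $Y$ are read off from its multidegree, and give
\[
r\,(A^{r-1}\cdot H_0)/(A^r)=\sum_l\|a\|_l^2/c_l .
\]
Siu's inequality \cite[Theorem 2.2.15]{L} states that, for nef $\bf Q$-divisors on an $r$-dimensional projective variety, $E^r>rE^{r-1}\cdot E'$ implies that $E-E'$ is big. So $sA-H_0$ is big for rational $s>\sum\|a\|_l^2/c_l$, and a multiple of it has a section which does not vanish at the generic point. A height presents this point as a curve in $Y_{\overline F}$, on which $sA-H_0$ must have non-negative degree. Hence
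\[
\|a\|^2\le\Bigl(\sum\|a\|_l^2/c_l\Bigr)\Bigl(\sum c_l\|t_l\|^2\Bigr).
\]
It remains to take the infimum over the $c_l$.
\end{proof}

In particular, if $a$ is algebraic over $B(b_1,\dots,b_q)$, then
\begin{equation}\label{bd}
\|a\|\le C\max\|b_i\|
\end{equation}
for all heights over $B$. The same $C$ serves for the images of $(a,b_1,\dots,b_q)$ under all automorphisms preserving $B$. Whenever we use (\ref{bd}) below, only finitely many configurations occur up to symmetry, so that the constant is uniform.

\begin{lemma}\label{L2}
From any finite list of elements $a$ with weights $\omega(a)>0$ one can choose a transcendence basis $t_1,\dots,t_r$ over $B$ of the field which they generate, so that $\omega(a)\|a\|_l\le\omega(t_l)$ for all $l$ and all $a$ in the list.
\end{lemma}

\begin{proof}
Call this field $E$, and choose the basis $t$ which maximizes $[E:B(t)]\prod\omega(t_l)^2$. If $\|a\|_l\ne0$, then replacing $t_l$ by $a$ gives another basis $t'$, and $[E:B(t')]/[E:B(t)]=\|a\|_l^2$. The claim follows from maximality.
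\end{proof}

Triangle inequalities for square roots of intersection numbers are familiar from the theory of Lorentzian polynomials \cite{BHKL}, and were applied to degree growth in \cite{Hu}. Lemma \ref{L2} imitates the construction of an Auerbach basis by maximizing a determinant.

Choose affine coordinates $\xi_1,\dots,\xi_M$ on $X\subset{\bf P}^M$ with $\xi_1,\dots,\xi_d$ algebraically independent, and identify a generic point of $X$ with its tuple of coordinates. Each argument $x_j$ of a map $\Psi$ then has $d$ coordinate heights. The maximum of $\|\Psi\|^2$ over them equals $\deg_j\Psi$ up to a factor bounded in terms of $X$, since $H$ and $\sum_{l\le d}\xi_l^*\mathcal O(1)$ are both big and nef on a blow-up of $X$. We use this maximum as the definition of the degree for multivalued $\Psi$.

\subsection*{Growth on the hypercube}

Let $G$ be the union of the symmetry groups of the cubes $[n]$. It acts on the finite subsets of $\N=\{1,2,\dots\}$.

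\begin{theorem}\label{T4}
Let $G$ act on a field $K$, preserving a subfield $B$, and let the elements $x_S\in K$ satisfy $gx_S=x_{gS}$. Either the $x_S$ are algebraically independent over $B$, or $x_{[m]}$ is algebraic over $B(x_S:S\subsetneq[m])$ for some $m$. For any such $m$ there is $C$ such that
\begin{equation}\label{main}
\|x_S\|\le C(|S|+1)^C\max\{\|x_U\|:U\subset S,\ |U|<m\}
\end{equation}
for all $S$ and all heights over $B$.
\end{theorem}

\begin{proof}
If there is a relation, it lies in some cube $[m]$, and a reflection moves a vertex involved in it to the top. By symmetry, every vertex of every $m$-face is then algebraic over $B$ and the other vertices of this face. Hence $x_S$ is algebraic over $B(x_U:U\subset S,|U|<m)$, and (\ref{main}) holds for bounded $|S|$.

We use induction on $m$. For $m=0$ all $\|x_S\|$ vanish, so let $m\ge1$. For $A\subset\N$ and finite $I\subset A$ put
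\[
K(A)=B(x_S:S\subset A),\qquad K_I(A)=B(x_S:S\subset A,\ S\not\supset I).
\]
We may assume that $K=K(\N)$, and we extend heights and automorphisms to $\overline K$. The sign $\lesssim$ denotes an inequality up to a factor $C(|S|+1)^C$.

\smallskip
{\it Step 1. There is $c$ such that, for disjoint finite $I,J$ with $|J|=c$, the field $K(I\cup J)$ has the same transcendence degree over $K_I(I\cup J)$ as over $K_I(\N)$.}

For $|I|\ge m$ both degrees are zero. By symmetry it is therefore enough to treat one set $I$ and all large $J$. Renumber the directions outside $I$ by $1,2,\dots$, and identify binary words $w$ of length $n$ with subsets of $[n]$. Call $w$ {\it reducible} if $x_{I\cup w}$ is algebraic over $K_I(\N)$ and the $x_{I\cup w'}$, where $w'$ runs over the lexicographically smaller words of the same length. The number of irreducible words of length $n$ is the transcendence degree of $K(I\cup[n])$ over $K_I(\N)$.

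By Higman's lemma \cite{Hi}, any set of binary words has finitely many minimal elements with respect to the subsequence order. Fix a relation expressing the reducibility of each minimal reducible word. These relations involve at most $c_0$ directions outside $I$.

Let $w$ be reducible, of length $n\ge c_0$, and let $w_0$ be a minimal reducible subsequence. Take a permutation fixing $I$ which sends the positions of $w_0$ to its positions in $w$, and sends the other directions occurring in the relation for $w_0$ into $[n]$. Then reflect in those directions of $w$ which lie outside the positions of $w_0$. This element of $G$ takes $w_0$ to $w$, takes smaller words to smaller words, and takes the coefficients of the relation into $K_I(I\cup[n])$. So $w$ is reducible already over $K_I(I\cup[n])$, which proves the claim.

\smallskip
{\it Step 2. Coordinates.} Fix $J=[c]$. From now on $I,P,Q,S,U$ are finite subsets of $\N\setminus J$, and we use only the symmetries in these directions. Put
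\[
\bx_P=(x_{P\cup E})_{E\subset J},\qquad
\beta_S=\max\{\|\bx_U\|:U\subset S,\ |U|<m\}.
\]
It suffices to prove that
\begin{equation}\label{goal}
\|\bx_S\|\lesssim\beta_S .
\end{equation}
Indeed, any set with at least $c$ elements is a permutation of some $S\cup J$, and (\ref{bd}) bounds $\beta_S$ by a constant times the maximum in (\ref{main}) for $S\cup J$.

Choose among the components of $\bx_I$ a transcendence basis $t_I$ of $K(I\cup J)$ over $K_I(I\cup J)$. It is empty for $|I|\ge m$. By Step 1, $t_I$ is independent over $K_I(\N)$, which contains all $t_{I'}$ with $I'\not\supset I$. Ordering the sets $I$ by size, we see that all the $t_I$ together are independent over $B$. By induction on $|P|$, the $t_I$ with $I\subset P$ form a transcendence basis of $K(P\cup J)$ over $B$.

\smallskip
{\it Step 3. The bound (\ref{goal}) holds for heights over $B(\bx_\emptyset)$.}

The $t_I$ with $\emptyset\ne I\subset S$ form a basis of $K(S\cup J)$ over $B(\bx_\emptyset)$. It has polynomially many elements, each of height at most $\beta_S$. By the chain rule it is enough to show that $\|\bx_S\|\lesssim1$ for its coordinate heights.

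Take an element of $t_I$, a direction $i\in I$, and the coordinate height of this element in the basis $\bigcup t_{I'}$ of the whole of $K$. This height vanishes on $K(\N\setminus\{i\})$, and by (\ref{bd}) it is uniformly bounded on the $\bx_U$ with $|U|<m$. The family $x_{A\cup\{i\}}$, $A\subset\N\setminus\{i\}$, satisfies the hypothesis of the theorem over $K(\N\setminus\{i\})$, with $m-1$ in place of $m$. The induction hypothesis gives $\|\bx_S\|\lesssim1$.

\smallskip
{\it Step 4. The common subfield.} Let $M_P$ be the algebraic closure of $B(\bx_P)$, and let $Z=\bigcap_PM_P$. This field is stable under the symmetries and has finite transcendence degree over $B$. We claim that $\bx_\emptyset$ and $\bx_P$ are independent over $Z$ when $|P|$ is large.

By Step 2, $\bx_P$ and $\bx_Q$ are independent over $M_\emptyset$ if $P\cap Q=\emptyset$. Reflecting in $P$, we find that $\bx_\emptyset$ and $\bx_{P'}$ are independent over $M_P$ whenever $P\subset P'$. Let $W_P$ be the irreducible affine variety over $M_P$ with generic point $\bx_\emptyset$, considered over $\overline K$. The independence says that $W_P$ is also the locus of $\bx_\emptyset$ over $\overline{M_PM_{P'}}$. Hence $W_P\subset W_{P'}$. The dimension of $W_P$ is bounded and depends only on $|P|$. So $W_P$ is one and the same variety $W$ for all $|P|\ge n_0$.

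Let $z$ be the tuple of coefficients of the reduced Gr\"obner basis of the ideal of $W$. It generates the smallest field of definition of $W$, and so lies in
\[
Z'=\bigcup_n\bigcap_{|P|\ge n}M_P .
\]
This field is stable under the symmetries. It is an increasing union of algebraically closed fields of bounded transcendence degree over $B$, so the union stabilizes. Thus $Z'$ is contained in some $M_P$, hence in all of them, and $Z'=Z$. Therefore $W$ is the locus of $\bx_\emptyset$ over $Z$ as well as over $M_P$ for $|P|\ge n_0$. This is the claim.

Since $Z\subset M_\emptyset$, we have
\[
\trdeg_BZ+\dim W=\trdeg_BM_\emptyset\le\trdeg_BB(z)+\dim W,
\]
so $Z=\overline{B(z)}$. An automorphism of $\overline K$ which preserves $Z$ and fixes $\bx_\emptyset$ preserves $W$ and fixes $z$. Hence $z$ lies in $K$ and is fixed by the permutations. Its reflections $z_P$ satisfy $gz_P=z_{gP}$ and $Z=\overline{B(z_P)}$.

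\smallskip
{\it Step 5. The bound (\ref{goal}) holds for heights over $Z$.}

We may assume that $S$ contains a set $P$ of size $n_0$. Choose bases over $Z$ among the components of $\bx_\emptyset$ and of $\bx_P$. By Step 4 their union is independent. Complete it by some of the $x$'s to a basis of $K(P\cup J)$ over $Z$, and add the $t_I$ with $I\subset S$, $I\not\subset P$.

We obtain a basis of $K(S\cup J)$ over $Z$ whose elements have height at most $C\beta_S$. Each of its coordinate heights vanishes on $\bx_\emptyset$ or on $\bx_P$, and is uniformly bounded on the $\bx_U$ with $U\subset S$, $|U|<n_0+m$. Step 3, or its reflection in $P$, gives $\|\bx_S\|\lesssim1$ for these heights. Now apply the chain rule.

\smallskip
{\it Step 6. For all heights over $B$ one has $\|z_S\|\lesssim\|z_\emptyset\|$.}

Let $e=\trdeg_BZ$, which we may assume positive, and fix $q$ with $2^q>e$. Let $\varphi(n)$ be the least constant such that $\|z_S\|\le\varphi(n)\|z_\emptyset\|$ for all $|S|\le n$. It is finite by (\ref{bd}).

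Split a set $S$ of size $n\ge q$ into $q$ blocks of size at least $\lfloor n/q\rfloor$. Apply Lemma \ref{L2}, with equal weights, to the components of the $2^q$ tuples $z_U$, where $U$ is a union of blocks. Some $z_{U_0}$ contributes nothing to the basis. By the chain rule, $\|z_{U_0}\|\le e\max_{U\ne U_0}\|z_U\|$ for all heights over $B$. Reflecting in $S\setminus U_0$, we get the same inequality with $U_0=S$. Thus
\[
\varphi(n)\le e\,\varphi(n-\lfloor n/q\rfloor),
\]
and $\varphi$ grows at most polynomially.

\smallskip
{\it Step 7. The general case.} Choose a basis $\zeta\subset z$ of $Z$ over $B$. Let $b^\emptyset$ consist of a basis over $Z$ taken from $\bx_\emptyset$ and of the $t_I$ with $\emptyset\ne I\subset S$. For $P\subset S$ let $b^P$ be its reflection in $P$. Each $(\zeta,b^P)$ is a basis of $\overline{K(S\cup J)}$ over $B$.

The coordinate heights of the elements $b\in b^P$ are over $Z$. They are uniformly bounded on the $\bx_U$ with $U\subset S$, $|U\triangle P|<m$. So Step 5, reflected in $P$, gives $\|\bx_S\|_b\lesssim1$.

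Fix $\zeta_1\in\zeta$, and let $\|\cdot\|^P$ be its coordinate height in the basis $(\zeta,b^P)$. These heights all agree on $Z$. If $U\subset S$ and $|U\triangle P|\le m$, then $\bx_U$ is algebraic over $B(z_P)$ and boundedly many elements of $b^P$. By (\ref{bd}) and Step 6,
\begin{equation}\label{near}
\|\bx_U\|^P\le C\|z_P\|^P\lesssim1 .
\end{equation}
For $Q=P\cup\{i\}\subset S$, the chain rule in the basis $(\zeta,b^Q)$ gives
\[
\|\bx_S\|^P\le\|\bx_S\|^Q+\sum_{b\in b^Q}\|\bx_S\|_b\,\|b\|^P .
\]
The sum is $\lesssim1$ by (\ref{near}), and the first term on the right has coefficient one. Add these inequalities along a chain from $\emptyset$ to $S$, and use (\ref{near}) with $U=P=S$ at the end. We obtain $\|\bx_S\|^\emptyset\lesssim1$.

So $\|\bx_S\|\lesssim1$ for all coordinate heights of the basis $(\zeta,b^\emptyset)$. For any height over $B$, the elements of this basis have height at most $C\beta_S$. One more application of the chain rule proves (\ref{goal}).
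\end{proof}

Step 1 is an analogue of the shift theorems for representations of the infinite symmetric group (see \cite{NS}), and Step 4 uses the idea of a canonical base from model theory. Reflections cannot be omitted from Theorem \ref{T4}, as the family $x_S=x^{2^{|S|}}$ shows.

\subsection*{One particle in a medium}

In this section and the next, all heights are over $\C$. Consider sequences of points $y_t,z_t$ of $X$, $t\ge0$, with $y_{t+1}=f_{z_t}(y_t)$. Put $\kappa=(4d)^{2d}$ and $\lambda=\Lambda_+^{1/2}$.

\begin{lemma}\label{L3}
For any integer $L\ge1$ and any $\beta>0$ there are $\rho\in[\beta,\kappa\beta]$ and $C'$ with the following property. If $(y_s,z_s,\dots,z_{s+dL-1})$ is a generic point of $X^{dL+1}$ for every $s$, then for all heights and all $t\ge dL$
\begin{equation}\label{three}
\|y_t\|\le\frac14\max_{|j|\le d}\rho^{-j}\|y_{t+jL}\|+C'\max_{|s-t|\le dL}\|z_s\| .
\end{equation}
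\end{lemma}

\begin{proof}
The $d+1$ points $y_0,y_L,\dots,y_{dL}$ have transcendence degree at most $d$ over $B=\C(z_0,\dots,z_{dL-1})$. Apply Lemma \ref{L2}, giving the coordinates of $y_{lL}$ the weight $\omega_l=\beta^{-l}(4d)^{-l^2}$. Some $y_{kL}$ contributes nothing to the basis. With $\rho=\beta(4d)^{2k}$ we have $\omega_l/\omega_k\le\rho^{k-l}/4d$ for $l\ne k$. Adjoin a transcendence basis of $B$ consisting of coordinates of the $z_s$, and apply the chain rule over $\C$ to $y_{kL}$. This gives an inequality of the form (\ref{three}) which involves only the chosen window. It holds in every shifted window, since all of them are generic.
\end{proof}

\begin{lemma}\label{L4}
If $y_0,z_0,z_1,\dots$ are independent generic points, then for all heights
\[
\|y_t\|\le C(t+1)^C\Bigl(\lambda^t\|y_0\|+\sum_{s<t}\lambda^{t-s}\|z_s\|\Bigr).
\]
\end{lemma}

\begin{proof}
Since $R$ is birational, each sequence $y_s,z_s,z_{s+1},\dots$ is again generic. First take a coordinate height of $y_0$, and put $a_t=\lambda^{-t}\|y_t\|$. This sequence grows subexponentially. Lemma \ref{L3} with $\beta=2\lambda^L$ gives $\sigma\in[2,2\kappa]$ such that
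\[
a_t\le\tfrac14\max_{|j|\le d}\sigma^{-j}a_{t+jL}\qquad(t\ge dL).
\]
For fixed $s<L$ the sequence $\sigma^{-j}a_{s+jL}$, $j\ge0$, tends to zero. By the last inequality, its maximum is attained at some $j<d$. Therefore
\[
\max_{t<2dL}a_t\le(2\kappa)^{2d}\max_{t<dL}a_t .
\]
Taking $L=1,2,4,\dots$ we get $\|y_t\|\le C(t+1)^C\lambda^t$.

For a coordinate height of $z_s$ we have $\|y_{s+1}\|\le C$, and the later $z$'s are constant. The chain rule and the bound just proved give $\|y_t\|\le C(t+1)^C\lambda^{t-s}$. The general case follows by the chain rule.
\end{proof}

The same statements hold for a particle moving to the left, with $\Lambda_-$ in place of $\Lambda_+$. Inequality (\ref{three}) is in the spirit of Xie's recursive inequalities \cite{X}. For the iterates of a single map, the polynomial bound in Lemma \ref{L4} is a case of Hu's theorem \cite{Hu}.

\subsection*{Degrees of the transfer-maps}

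\begin{proof}[Proof of Theorem \ref{T1}]
Number the positions by $\Z$, so that $k=0$ and $w$ is supported in $[-n,n]$. The finitary permutations of $\Z$ act on the field $K$ generated by independent generic points $x_i$, $i\in\Z$. The group $\mathcal H$ of permutations preserving both $\Z_{<0}$ and $\Z_{>0}$ does not change the state at the position $0$. So the component $w_0$ depends only on the particle $i=w^{-1}(0)$ and on the set $A=w^{-1}(\Z_{<0})$ of particles which end up to the left of it.

The permutations commuting with $a\mapsto-a$ form a copy of $G$, the reflection $s_a$ being the transposition of $a$ and $-a$. This is where reversibility supplies the reflection symmetry. Let $s_S=\prod_{a\in S}s_a$, and let $x_S$ be a coordinate of $(s_Sx)_0$. Then $gx_S=x_{gS}$. The $2^m$ elements $x_S$, $S\subset[m]$, are functions on $X^{2m+1}$, so they are dependent once $2^m>(2m+1)d$. Fix such an $m$. Theorem \ref{T4} applies with $B=\C$.

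Let $\gamma$ be the cycle which moves the particle $i$ to the position $0$. Then $w=h\,s_{[p]}\,h'\gamma$ with $h,h'\in\mathcal H$ and $p\le n$. Apply Theorem \ref{T4} to the generic configuration $h'\gamma x$. Up to a polynomial factor in $n$, it bounds $\|w_0\|$ by the maximum of $\|(s_Uh'\gamma)_0\|$ over $U\subset[p]$, $|U|<m$. For these permutations $A$ differs from $\Z_{<0}$ in at most $2m$ elements. So it is enough to prove the theorem under this restriction.

Put $E=(A\triangle\Z_{<0})\cup\{i\}$. The state $w_0$ can be obtained as follows. Move the particles of $E\cap\Z_{<0}$ one at a time to the right end of $\Z_{<0}$. Move the other particles of $E$ to the left end of $\Z_{\ge0}$. Then permute the resulting group of at most $2m+1$ adjacent particles.

Take a coordinate height of $x_j$ with $j<0$. During the first two stages all states in $\Z_{\ge0}$ have height zero. We claim that the state at each position $a<0$ has height at most $Cn^C\lambda^{a-j}$. This is true initially. When one particle is moved to the right, Lemma \ref{L4} gives a bound of this form for its successive states, and then (\ref{bd}) gives one for the states which it leaves behind. Only boundedly many particles are moved, so the claim follows. By (\ref{bd}) the last stage costs a constant factor, and $\|w_0\|^2\le Cn^C\Lambda_+^{-j}$. The case $j\ge0$ is symmetric and gives $Cn^C\Lambda_-^{j}$.
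\end{proof}

Periodic sequences are not generic, so we need to know that degrees do not increase much under specialization. Here the squared height of a point of $X$ may be taken to be the normalized degree of $H$ on the corresponding curve. This changes it only by a bounded factor.

\begin{lemma}\label{L5}
Let $\Psi:X^n\dashrightarrow X$ be regular at a point $p=(p_1,\dots,p_n)$ with values in a field with a height. Then
\[
\|\Psi(p)\|^2\le Cn^2\max_j\deg_j\Psi\cdot\max_j\|p_j\|^2,
\]
where $C$ depends only on $X$.
\end{lemma}

\begin{proof}
Put $\Delta=\max\deg_j\Psi$ and $\mathcal L=\Psi^*H$. The point $p$ is a curve in $X^n$ not contained in the indeterminacy locus. So the degree of $\Psi^*H$ on this curve, computed after restricting $\Psi$, is at most the degree of $\mathcal L$ on it. By the theorem of the cube,
\[
\mathcal L\equiv\sum_{i<j}{\rm pr}_{ij}^*\mathcal L_{ij}-(n-2)\sum_i{\rm pr}_i^*\mathcal L_i ,
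\]
where $\mathcal L_{ij},\mathcal L_i$ are the restrictions to the copies of $X^2$ and $X$ through a general point. These classes are effective, of degree at most $C\Delta$. Effective classes of bounded degree form a bounded subset of the real N\'eron-Severi space. Hence, for a larger $C$, the classes $C\Delta(H_1+H_2)-\mathcal L_{ij}$ and $C\Delta H+\mathcal L_i$ are nef, where $H_1,H_2$ are the two pull-backs of $H$ to $X^2$. Intersecting with the curve gives the bound.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
Write $T=T_1^{(N)}$, and extend a point of $X^N$ to a periodic sequence. Up to a shift of positions, $T$ cuts the sequence into blocks of length $N$ and moves the first particle of each block to its end. The output at the position $k$ depends only on the inputs at positions $j$ with $-1\le k-j\le N-1$.

Hence each component of $T^n$ is obtained by substituting the periodic sequence into some $w_k$. Here $w$ is a finite product of the $\check R_i$ involving $O(nN)$ positions, and $w_k$ depends only on the $x_j$ with $-n\le k-j\le n(N-1)$. Each factor $\check R_i$ is evaluated at a generic point of $X^2$, so $w_k$ is regular at the periodic point. Theorem \ref{T1} and Lemma \ref{L5} give
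\begin{equation}\label{up}
\deg T^n\le C(nN)^C\max\bigl(\Lambda_+^{(N-1)n},\Lambda_-^n\bigr).
\end{equation}
The components of any product of $n$ maps $T_i^{\pm1}$ arise in the same way from $O(nN)$ positions. This proves the polynomial bound when $\Lambda_\pm=1$.

For the lower bound suppose that $\lambda>1$, and fix $1<\mu<\lambda$. Choose $L$ with $\kappa\mu^L<\lambda^L$. Lemma \ref{L3} with $\beta=\mu^L$ gives $\rho=\nu^L$, where $\mu\le\nu<\lambda$. Let $N>dL$, and put
\[
(y_0,z_0,\dots,z_{N-2})=(x_1,\dots,x_N),\qquad (y_{t+1},z_{t+N-1})=R(y_t,z_t).
\]
Each $(y_t,z_t,\dots,z_{t+N-2})$ is a generic point of $X^N$, so (\ref{three}) holds. For $t=n(N-1)$ this point is $T^n(x)$.

Take a coordinate height of $x_1$, and put $a_t=\nu^{-t}\|y_t\|$, $b_t=\nu^{-t}\|z_t\|$. For $t<N$ the numbers $a_t$ are those of a particle in a generic medium, and do not depend on $N$. Since $\nu<\lambda$, we can choose the coordinate height and a time $t_0$ so that
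\begin{equation}\label{start}
a_{t_0}>\max_{t<dL}a_t\qquad\mbox{for all }N>t_0 .
\end{equation}
Suppose that $a=\sup a_t$ is finite. We have $b_t=0$ for $t\le N-2$, and
\[
b_{t+N-1}\le C\nu^{1-N}(a_t+b_t).
\]
So $b_t\le2C\nu^{1-N}a$ for all $t$, if $N$ is large. Then (\ref{three}) gives $a_t\le a/2$ for all $t\ge dL$, provided that $N$ exceeds a bound depending only on $R,\nu,L$. This contradicts (\ref{start}).

Thus $a_t$ is unbounded for every large $N$. By (\ref{bd}), $\|y_t\|\le C_N\|T^n(x)\|$ for $n=\lfloor t/(N-1)\rfloor$. Hence $\varepsilon(T)\ge2(N-1)\log\mu$. Letting $\mu\to\lambda$ and using (\ref{up}), we obtain $\varepsilon(T)/N\to\log\Lambda_+$. If $\lambda=1$, this follows from (\ref{up}) alone.

After reversing the order of the factors, $T^{-1}$ is a transfer-map of $R_{21}$, for which $\Lambda_+$ and $\Lambda_-$ are interchanged. This gives the second limit. Finally, the degree of the inverse of a birational map is bounded by a polynomial in the degree of the map, so $\varepsilon(T^{-1})>0$ implies $\varepsilon(T)>0$.
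\end{proof}

\subsection*{The Goursat problem}

\begin{proof}[Proof of Theorem \ref{T3}]
The group $G$ acts on $K=\bigcup\C(V_n)$ and preserves the field $B$ generated by the parameters. All heights will be over $B$. Every vertex of a $D$-face is algebraic over $B$ and the other vertices of the face. By (iii), the transcendence degree of $\C(V_n)$ over $B$ is polynomial in $n$. So Theorem \ref{T4} applies to each coordinate of $x_S$, and with (\ref{bd}) it gives
\begin{equation}\label{ball}
\|x_S\|\le C(|S|+1)^C\max_{|U|<D}\|x_U\| .
\end{equation}
We have to pass from the data in (\ref{ball}) to the Goursat data.

Call a set of vertices of an $n$-cube a {\it $k$-basis} if it has $\sum_{j<k}\binom nj$ elements, and all the other vertices can be added to it one at a time, each completing a $k$-face. A $0$-basis is empty. By (iii), the values on a $D$-basis are independent generic points of $X$. Clearly,
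\begin{itemize}
\item[$(*)$] a $k$-basis of a facet and a $(k-1)$-basis of the opposite facet together form a $k$-basis.
\end{itemize}
In particular $k$-bases exist, and a $k$-basis of a face extends to one of the cube.

For a box embedded in a face by $u\mapsto S(u)$, the points with fewer than $k$ non-zero coordinates are contained in a $k$-basis. This follows from $(*)$ by induction, splitting along the last direction of one side of the box. For $k=D$ we see that the Goursat data are independent. They determine $x(v)$ algebraically by successive use of the equation, and only the data at points $u\le v$ are needed.

Consider the degree of $x(v)$ in the datum $x(p)$, where $p\le v$. Take the smaller box with the lower corner $(\max(p_a-1,0))_a$. For a coordinate height of $x(p)$, all its Goursat data except $x(p)$ have height zero. By symmetry we may therefore assume that $p\in\{0,1\}^D$ and $n\ge2$.

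Let $J$ consist of the $2D$ directions $(a,1),(a,2)$. For a set $I$ of other directions let $c(I)$ be the set of indices $a$ occurring in it. For $|I|<D$ choose a $(D-|I|)$-basis $Y_I$ of the cube $J$ which contains $S(u)$ for all $u\in\{0,1,2\}^D$ with the following two properties: $u_a=2$ for $a\in c(I)$, and $u$ has fewer than $D-|I|$ non-zero coordinates outside $c(I)$. By $(*)$, the set
\[
Y=\{I\cup U:|I|<D,\ U\in Y_I\}
\]
is a $D$-basis of the whole cube, and its part in any cube $I\cup J$ is a $D$-basis there. It contains $S(p)$. Take a coordinate height of $x(p)$ with respect to $Y$. By (\ref{bd}) it is uniformly bounded on the $x_U$ with $|U|<D$. So (\ref{ball}) gives $\|x(v)\|\le Cn^C$.

It remains to check that this height vanishes on the other Goursat data. Each of them sits at a vertex $I\cup S(u)$, where
\[
u\in\{0,1,2\}^D,\qquad u_a=2\ \mbox{ for }a\in c(I),\qquad u_b=0\ \mbox{ for some }b,
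\]
and $(I,u)\ne(\emptyset,p)$. We show by induction on $|I|+\sum u_a$ that all such vertices have height zero. If $u$ has fewer than $D-|I|$ non-zero coordinates outside $c(I)$, then the vertex belongs to $Y$, and we are done. Otherwise $I\ne\emptyset$, and the vertex is the top of a $D$-face whose directions are taken from $I$ and from the $(a,u_a)$ with $a\notin c(I)$, $u_a>0$. The other vertices of this face have the same form. They differ from $S(p)$, because some $u_a$ equals $2$. The induction hypothesis and the equation complete the proof.
\end{proof}

\subsection*{Example 1}
{\it Maps given by a group action.}
\medskip

The maps considered in \cite{SV} have the form
\[
\tilde x=B(y,\mu,\lambda)[x],\qquad\tilde y=A(x,\lambda,\mu)[y],
\]
where $\lambda,\mu$ now denote the parameters. Suppose that $GL_N$ acts algebraically and that $A,B$ are rational. A particle crossing $t$ others is transformed by a product of $t$ matrices, whose entries have degree $O(t)$ in its parameter. So $\delta_\pm(t)=O(t)$ and $\Lambda_\pm=1$. Theorem \ref{T2} gives polynomial growth for the whole class, including Adler's map, the interaction of matrix solitons and the maps of geometric crystals.

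\subsection*{Example 2}
{\it The Adler-Yamilov map} \cite{KP}.
\medskip

Here $x,y\in\C^2$ carry parameters $\alpha,\beta$, and
\[
\tilde x=\Bigl(y_1-\frac{(\alpha-\beta)x_1}{1+x_1y_2},\ y_2\Bigr),\qquad
\tilde y=\Bigl(x_1,\ x_2+\frac{(\alpha-\beta)y_2}{1+x_1y_2}\Bigr).
\]
This map is degenerate, since $\tilde x$ does not depend on $x_2$. The partial maps are M\"obius transformations of $x_1$ and of $y_2$, with coefficients linear in the parameters. Again $\delta_\pm(t)=O(t)$, and the growth is polynomial.

\subsection*{Example 3}
{\it Maps with positive entropy.}
\medskip

Let $\phi_{a,b}$ be any family of birational maps of a variety $Y$, depending rationally on $a,b\in\C$. On $\C\times Y$ put
\[
\check R\bigl((a,u),(b,v)\bigr)=\bigl((a,\phi_{a,b}^{-1}v),(b,\phi_{a,b}u)\bigr).
\]
In the variables $\phi_{a_1,a_2}^{-1}\cdots\phi_{a_{i-1},a_i}^{-1}u_i$ the maps $\check R_i$ are plain transpositions, so this defines a reversible Yang-Baxter map. For the H\'enon maps $\phi_{a,b}(p,q)=(q,p+q^2+ab)$ we have $\Lambda_\pm=2$, and $\varepsilon(T_i^{(N)})/N\to\log2$. Constant $\phi$ gives Lyubashenko's solution. In general the maps $\phi_{a,b}$ do not commute, so the obstruction in Theorem \ref{T2} is a random product rather than a power of a single map.

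\subsection*{Example 4}
{\it Cayley's hyperdeterminant} \cite{TW}.
\medskip

Let $V_n$ be the closure of the cone over the vectors of principal minors of symmetric $n\times n$ matrices. It is invariant under $SL_2^n$ and the permutations \cite{HS}, and hence under the symmetries of the cube. The minors of orders $0,1,2$ are independent, and they determine the matrix up to signs. So (i)--(iii) hold with $D=3$. The equation $V_3$ is the vanishing of the $2\times2\times2$ hyperdeterminant, which is quadratic in each vertex. Thus Theorem \ref{T3} covers multivalued equations of this kind.

\medskip

Theorem \ref{T4} also applies to symmetric systems with fields on edges or higher cells, such as tetrahedron maps with the symmetry of the cube. One fixes the directions of a cell and lets $G$ act on the remaining ones. This bounds the height of every field polynomially in terms of the fields near one vertex. We have not tried to find the best exponents $C$. Our arguments do not produce first integrals, and they do not cover non-reversible Yang-Baxter maps.

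\end{document}
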